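\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\rmd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pra}{{\mathsf{Pr}}}
\newcommand{\LL}{{\mathsf{L}_{\mathsf{s}}}}
\newcommand{\Ra}{{\mathsf{Ra}}}
\newcommand{\Nu}{{\mathsf{Nu}}}

\title[Heat flux between Navier-slip boundaries]{A short proof of heat flux bounds for Rayleigh-B\'enard convection between Navier-slip boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Drivas--Nguyen--Nobili bounds on the Nusselt number for convection between Navier-slip, fixed temperature walls. The enstrophy balance is divided by the square root of the energy dissipation before it is averaged in time, so that no uniform-in-time bound on the velocity or the vorticity is needed. In two dimensions the same argument gives $\Nu\lesssim\Ra^{\frac{5}{11}}$ at every fixed slip length and Prandtl number.
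\end{abstract}

\maketitle

\section{Introduction}

In Rayleigh-B\'enard convection, a layer of fluid heated from below is set in motion by buoyancy. The Nusselt number $\Nu$ is the factor by which this motion increases the upward flux of heat, and a basic problem is to bound it in terms of the Rayleigh number $\Ra$ and the Prandtl number $\Pra$.

The known bounds depend on the boundary conditions for the velocity. Doering and Constantin \cite{DC96} proved $\Nu\lesssim\Ra^{\frac12}$ for no-slip walls. For free-slip walls in two dimensions, Whitehead and Doering \cite{WD11} used the enstrophy balance to obtain $\Nu\lesssim \Ra^{\frac5{12}}$, and the exponent has recently been lowered to $\frac25$ \cite{DJLW26}. Navier-slip walls, with slip length $\LL$, lie between these two cases and produce vorticity. Drivas, Nguyen and Nobili \cite{DNN22} extended the Whitehead--Doering argument to such walls when $\LL\Pra$ is large. Bleitner and Nobili \cite{BN24} then gave a more direct proof and a stronger estimate, which for $\LL\ge1$ reads
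\be\label{BN}
\Nu\lesssim \Ra^{\frac5{12}}+(\LL\Pra)^{-\frac16}\Ra^{\frac12}.
\ee
For $\Pra=\infty$, see \cite{S26}. The purpose of this note is to give a simpler proof of the main theorem of \cite{DNN22}.

The setting is as follows. Let $\Omega=[0,\Gamma]^{d-1}\times[0,1]$, with all unknowns periodic in the horizontal variables $x_1,\dots,x_{d-1}$. The velocity $u$, pressure $p$ and temperature $T$ satisfy
\begin{align}
\frac1\Pra(\p_tu+u\cdot\na u)+\na p-\Delta u&=\Ra\, Te_d,\qquad \na\cdot u=0 &&\text{in }\Omega,\label{eq:u}\\
\p_tT+u\cdot\na T&=\Delta T&&\text{in }\Omega,\label{eq:T}\\
T=1,\qquad u_d=0,\qquad \p_du_j&=\LL^{-1}u_j\quad(j<d)&&\text{on }\{x_d=0\},\label{bc0}\\
T=0,\qquad u_d=0,\qquad -\p_du_j&=\LL^{-1}u_j\quad(j<d)&&\text{on }\{x_d=1\}.\label{bc1}
\end{align}
As in \cite{DNN22}, we work with global smooth solutions, and $T_0$ denotes the initial temperature. Writing $\overline{\varphi}(x_d,t)$ for the horizontal average of $\varphi$, we set
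\[
\Nu:=\langle u_dT-\p_dT\rangle,\qquad
\langle\varphi\rangle:=\limsup_{t\to\infty}\frac1t\int_0^t\!\int_0^1\overline\varphi(z,s)\,\rmd z\,\rmd s .
\]

\begin{thm}\label{main}
Let $\LL\in(0,\infty]$, $\Pra>0$ and $\Ra\ge1$.
\begin{itemize}
\item In every dimension $d\ge2$,
\be\label{half}
\Nu\lesssim\Ra^{\frac12}.
\ee
\item In dimension $d=2$,
\be\label{new}
\Nu\lesssim\big(1+\LL^{-\frac13}\big)\Ra^{\frac5{12}}+(\LL\Pra)^{-\frac2{11}}\Ra^{\frac5{11}}.
\ee
In particular, if $\LL^2\Pra^2\ge\Ra^{\frac32}$, then
\be\label{DNN}
\Nu\lesssim\Ra^{\frac5{12}}+\LL^{-2}\Ra^{\frac12}.
\ee
\end{itemize}
Here and below, implicit constants depend on $\Gamma$ and $\|T_0\|_{L^\infty}$ only.
\end{thm}

The bounds \eqref{half} and \eqref{DNN} are Theorem 1 of \cite{DNN22}, now with constants independent of the initial velocity. (Some lower bound on $\Ra$ is necessary in \eqref{half}, since $\Nu\geq1$.) The bound \eqref{new} is, to our knowledge, new. For $\LL\ge1$ it gives the exponent $\frac5{12}$ as soon as $\LL\Pra\ge\Ra^{\frac5{24}}$, whereas \eqref{BN} requires $\LL\Pra\ge\Ra^{\frac12}$. It also excludes the scaling $\Nu\sim\Ra^{\frac12}$ in two dimensions at every fixed $\LL$ and $\Pra$.

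The difficulty in the problem is a term in the enstrophy balance that comes from the walls and is cubic in $u$, while the energy balance controls only quadratic averages. In both \cite{DNN22} and \cite{BN24}, this term is handled by a pressure estimate together with a uniform-in-time $L^r$ bound on the vorticity, $r>2$. That bound rests in turn on a comparison argument, Calder\'on--Zygmund estimates and a uniform bound on the kinetic energy. We use none of these. Instead we bound the cubic term by $\|\na u\|_{L^2}^3$ and divide the balance by the square root of the dissipation. The time derivative remains a time derivative, and the cubic term becomes quadratic. The result is only a weighted average of $\|\Delta u\|_{L^2}^2$, but this suffices if the temperature near the wall is estimated by the maximum principle.

Several ingredients are borrowed. Division by a power of the enstrophy is the device of Foias, Guillop\'e and Temam \cite{FGT81} for the three-dimensional Navier--Stokes equations. The localization of the heat flux comes from Otto and Seis \cite{OS11} and was applied to this problem in \cite{BN24}, and the proof of \eqref{half} is that of Seis \cite{S15}. The interpolation \eqref{wall} is from \cite{DNN22}. For free-slip walls, the exponent $\frac5{12}$ is derived from the enstrophy balance and the maximum principle also in \cite{DJLW26}. The function $q$ below is the Stokes pressure of \cite{LLP07}, and its $L^2$ estimate is a form of the trace inequality in \cite{BN24}. The cubic estimate is of Wente type \cite{W69}, and is elementary here because $q$ is harmonic. All of these steps are proved below.

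\section{Energy Identities and Averaged Bounds}

Put $\alpha:=\LL^{-1}$ and $M:=\max\{1,\|T_0\|_{L^\infty}\}$, so that $|T|\le M$ by the maximum principle. We use the normalized inner product $(f,g):=\int_0^1\overline{f\cdot g}\,\rmd z$ and its norm $\|\cdot\|$. Recall that $\|f\|\le\|\p_df\|$ if $f$ vanishes on one wall. The energy dissipation is
\[
D(t):=\|\na u\|^2+\alpha\Big(\overline{|u|^2}\big|_{x_d=0}+\overline{|u|^2}\big|_{x_d=1}\Big).
\]
On functions of time, $\langle\cdot\rangle$ is subadditive and obeys H\"older's inequality. Moreover, $\langle F+G'\rangle=\langle F\rangle$ if $G$ is bounded, and $\langle F\rangle\le\langle F+G'\rangle$ if $G\ge0$.

The first proposition is standard and holds for all $d\geq2$.

\begin{prop}[Heat flux and energy]\label{basic}
We have $1\le\Nu<\infty$ and
\be\label{balances}
\big\langle\|\na T\|^2\big\rangle=\Nu,\qquad \langle D\rangle\le\Ra(\Nu-1).
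\ee
Furthermore, for every $\delta\in(0,1]$,
\be\label{local}
\Nu\le\frac{2M}\delta+\frac M\delta\Big\langle\int_0^\delta\overline{|u_d|}\,\rmd z\Big\rangle .
\ee
\end{prop}

\begin{proof}
Let $J(z,t):=\overline{u_dT-\p_dT}$. By \eqref{eq:T}, $J(z,t)-J(0,t)=-\frac{\rmd}{\rmd t}\int_0^z\overline T$ is the time derivative of a bounded function. Hence $\langle\frac1\delta\int_0^\delta J\,\rmd z\rangle=\langle J(0,\cdot)\rangle$ for all $\delta\in(0,1]$, and the choice $\delta=1$ shows that this number is $\Nu$. Since
\[
\int_0^\delta J\,\rmd z=1-\overline T(\delta,t)+\int_0^\delta\overline{u_dT}\,\rmd z,
\]
we obtain \eqref{local}, as well as $\Nu=1+\langle u_dT\rangle$. Testing \eqref{eq:T} with $T$ and \eqref{eq:u} with $u$ gives
\[
\frac12\frac{\rmd}{\rmd t}\|T\|^2+\|\na T\|^2=J(0,t),\qquad
\frac1{2\Pra}\frac{\rmd}{\rmd t}\|u\|^2+D=\Ra\,(u_d,T).
\]
Averaging yields \eqref{balances}, and thus $\Nu\ge1$. Finally, $(u_d,T)\le MD^{\frac12}$, so Young's inequality in the second identity gives $\langle D\rangle\le M^2\Ra^2$. Therefore $\Nu\le1+M^2\Ra$.
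\end{proof}

For the rest of this section $d=2$ and $\na^\perp:=(-\p_2,\p_1)$. Let $H$ be the space of periodic, divergence-free fields whose second component vanishes on the walls. Such fields are orthogonal to gradients of periodic functions. With $\sigma:=2x_2-1$, incompressibility and \eqref{bc0}--\eqref{bc1} give
\be\label{trace}
\Delta u_2=-\p_1\p_2u_1=\alpha\sigma\,\p_1u_1\qquad\text{on both walls}.
\ee
So $\Delta u$ need not belong to $H$, and we take its Helmholtz decomposition
\[
\Delta u=w+\na q,\qquad w\in H .
\]
The periodic function $q$ is harmonic, because $\Delta u$ and $w$ are divergence-free.

\begin{lemma}\label{qlemma}
Let $\rho:=\min\{x_2,1-x_2\}$. Then $\|\na q\|\le3\alpha\|\na u\|$ and $\|\rho\na q\|_{L^\infty}\lesssim\alpha\|\na u\|$.
\end{lemma}

\begin{proof}
The field $V:=\sigma\na^\perp u_1+2u_2e_2$ has divergence $2\p_1u_1+2\p_2u_2=0$. By \eqref{trace}, $\Delta u-\alpha V\in H$. Hence
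\[
\|\na q\|^2=(\na q,\Delta u)=\alpha(\na q,V)\le3\alpha\|\na q\|\|\na u\|.
\]
The disc $B$ with center $x$ and radius $\rho(x)\le\frac12$ lies between the walls and is covered by $\lceil1/\Gamma\rceil$ translates of $\Omega$. The mean value property gives $\pi\rho(x)^2|\na q(x)|^2\le\int_B|\na q|^2\,\rmd y\le(1+\Gamma)\|\na q\|^2$.
\end{proof}

\begin{prop}[Enstrophy inequality]\label{enstrophy}
At every time,
\be\label{ens}
\frac{D'}{2\Pra}+\|\Delta u\|^2\lesssim\alpha^2\|\na u\|^2+(1+\alpha)\Ra\|\na T\|\|\na u\|+\frac\alpha\Pra\|\na u\|^3 .
\ee
\end{prop}

\begin{proof}
Test \eqref{eq:u} with $w$; the pressure drops out. Since $\p_tu\in H$, an integration by parts gives $(\p_tu,w)=(\p_tu,\Delta u)=-\frac12D'$. Also $(\Delta u,w)=\|\Delta u\|^2-\|\na q\|^2$. Thus
\[
\frac{D'}{2\Pra}+\|\Delta u\|^2=\|\na q\|^2-\Ra\,(T,w_2)+\frac1\Pra(u\cdot\na u,w).
\]
The first term on the right is bounded by Lemma \ref{qlemma}. For the second, note that on each wall $T$ is constant and $\p_2u_2=-\p_1u_1$ has zero mean. There is therefore no boundary term in
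\be\label{buoy}
-(T,w_2)=(\na T,\na u_2)+(T,\p_2q)\le\big(\|\na T\|+3\alpha\|T\|\big)\|\na u\|,
\ee
and $\|T\|\le\|\na T\|$ because $T$ vanishes on the upper wall.

For the third term, let $\omega:=\na^\perp\cdot u$ and $u^\perp:=(-u_2,u_1)$. By incompressibility, $\Delta u=\na^\perp\omega$ and
\[
u\cdot\na u=\omega u^\perp+\tfrac12\na|u|^2=\na^\perp(u_1u_2)-2u_2\na^\perp u_1 .
\]
The first expression, \eqref{trace} and periodicity give
\[
(u\cdot\na u,\Delta u)=(u\cdot\na\omega,\omega)+\frac\alpha2\Big[\sigma\,\overline{u_1^2\,\p_1u_1}\Big]_{x_2=0}^{x_2=1}=0 .
\]
In the second expression, $\na^\perp(u_1u_2)\in H$ is orthogonal to $\na q$. Consequently
\[
(u\cdot\na u,w)=2(u_2\na^\perp u_1,\na q)\le2\,\|u_2/\rho\|\,\|\na u_1\|\,\|\rho\na q\|_{L^\infty}\lesssim\alpha\|\na u\|^3,
\]
by Hardy's inequality $\|u_2/\rho\|\le2\|\p_2u_2\|$ and Lemma \ref{qlemma}.
\end{proof}

\begin{cor}[Weighted average]\label{weighted}
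Let $\Ra\geq1$ and $Y:=(1+D)^{\frac12}$. Then $\langle Y^2\rangle\le\Ra\,\Nu$ and
\be\label{avg}
\Big\langle\frac{\|\Delta u\|^2}{Y}\Big\rangle\lesssim(1+\alpha)^2\,\Ra\,\Nu^{\frac12}+\frac\alpha\Pra\Ra\,\Nu .
\ee
\end{cor}

\begin{proof}
The first bound follows from \eqref{balances}. Dividing \eqref{ens} by $Y\ge\|\na u\|$, we find
\[
\frac{Y'}{\Pra}+\frac{\|\Delta u\|^2}{Y}\lesssim\alpha^2Y+(1+\alpha)\Ra\|\na T\|+\frac\alpha\Pra Y^2 .
\]
Now average in time. The term $Y'$ may be dropped since $Y\ge0$. On the right, use $\langle Y\rangle\le(\Ra\,\Nu)^{\frac12}\le\Ra\,\Nu^{\frac12}$ and $\langle\|\na T\|\rangle\le\Nu^{\frac12}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both parts follow by estimating $u_d$ near the lower wall in \eqref{local}.

\begin{proof}[Proof of \eqref{half}]
Since $u_d$ vanishes at $x_d=0$, the Cauchy--Schwarz inequality gives $\overline{|u_d|}(z,t)\le z^{\frac12}\|\na u\|$. By \eqref{local} and \eqref{balances},
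\[
\Nu\lesssim\delta^{-1}+\delta^{\frac12}(\Ra\,\Nu)^{\frac12}.
\]
The choice $\delta=(\Ra\,\Nu)^{-\frac13}\le1$ yields $\Nu\lesssim(\Ra\,\Nu)^{\frac13}$, which is \eqref{half}.
\end{proof}

\begin{proof}[Proof of \eqref{new} and \eqref{DNN}]
For fixed $x_1$ and $t$, the function $f=u_2(x_1,\cdot,t)$ vanishes at $0$ and $1$, so $f'$ vanishes somewhere in between. Hence
\[
|f(z)|^2\le z^2\sup|f'|^2\le2z^2\|f'\|_{L^2(0,1)}\|f''\|_{L^2(0,1)} .
\]
Next, $\|\p_2^2u_2\|\le\|\Delta u_2\|$, because integration by parts gives $(\p_1^2u_2,\p_2^2u_2)=\|\p_1\p_2u_2\|^2\ge0$. Averaging $|f(z)|$ in $x_1$ and using H\"older's inequality, we obtain
\be\label{wall}
\overline{|u_2|}(z,t)\lesssim z\,\|\na u\|^{\frac12}\|\Delta u\|^{\frac12}\le z\,Y^{\frac34}\Big(\frac{\|\Delta u\|^2}{Y}\Big)^{\frac14}.
\ee
Insert this in \eqref{local}. H\"older's inequality in time and Corollary \ref{weighted} give
\[
\Nu\lesssim\frac1\delta+\delta\,\langle Y\rangle^{\frac34}\Big\langle\frac{\|\Delta u\|^2}{Y}\Big\rangle^{\frac14}\lesssim\frac1\delta+\delta K,
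\qquad K:=\Ra^{\frac58}\Nu^{\frac12}\Big((1+\alpha)^2+\frac\alpha\Pra\Nu^{\frac12}\Big)^{\frac14}.
\]
As $K\ge1$, we may take $\delta=K^{-\frac12}$. Then $\Nu^2\lesssim K$, that is,
\[
\Nu^6\lesssim\Ra^{\frac52}\Big((1+\alpha)^2+\frac\alpha\Pra\Nu^{\frac12}\Big).
\]
According to which term in the bracket is larger, $\Nu\lesssim(1+\alpha)^{\frac13}\Ra^{\frac5{12}}$ or $\Nu\lesssim(\alpha/\Pra)^{\frac2{11}}\Ra^{\frac5{11}}$. This proves \eqref{new}.

If $\LL^2\Pra^2\ge\Ra^{\frac32}$, the last term of \eqref{new} is at most $\Ra^{\frac7{22}}\le\Ra^{\frac5{12}}$. Since $\LL^{-\frac13}\le1+\LL^{-2}$ and $\Ra\ge1$, the bound \eqref{DNN} follows.
\end{proof}

\begin{rem}[Small slip length]
If one uses $\|T\|\le M$ in \eqref{buoy}, the first term on the right of \eqref{avg} becomes $\alpha^2(\Ra\,\Nu)^{\frac12}+\alpha\Ra+\Ra\,\Nu^{\frac12}$. The same computation then gives
\[
\Nu\lesssim\LL^{-\frac13}\Ra^{\frac13}+\LL^{-\frac2{13}}\Ra^{\frac5{13}}+\Ra^{\frac5{12}}+(\LL\Pra)^{-\frac2{11}}\Ra^{\frac5{11}} .
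\]
The first three terms are those found in \cite{BN24} for $\LL<1$, and the fourth replaces the term $\LL^{-\frac23}\Pra^{-\frac16}\Ra^{\frac12}$ obtained there.
\end{rem}

\end{document}
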